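\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mL}{\mathbb L}
\newcommand{\vth}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}
\newcommand{\res}{\mathop{\rm Res}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\pf}[1]{\vskip2mm\noindent\underline{\em #1}:\ }
\newcommand{\epf}{\hfill$\blacksquare$\vskip2mm}

\begin{document}

\begin{center}
{\LARGE Spectrum of anisotropic elliptic long-range spin chains\\[3mm]
from the associative Yang-Baxter equation}
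\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the complete spectrum of the long-range spin chains built from the Baxter-Belavin $R$-matrix. These are the Matushko-Zotov chain and its limit, the Sechin-Zotov chain. For any number $N$ of sites, any rank $M$ and any elliptic modulus, the spectrum is that of $N-1$ independent oscillators with $M$ levels each, and every joint level is $M$-fold degenerate. The level spacings are the frequencies of small oscillations of the classical Ruijsenaars-Schneider system divided by $M$. In particular, the eight-vertex chains have a free fermion spectrum. The proof uses the associative Yang-Baxter equation to construct an $R$-matrix valued Lax operator which satisfies the equation of the scalar spectral curve. Each node of this curve gives an explicit combination of the Hamiltonians with integer spectrum.
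\end{abstract}

{\small\tableofcontents}

\section{Introduction and summary}

We first recall the models and what is known about them. The results are stated in Section \ref{summ}. We write $e(x)=\exp(2\pi\imath x)$ and $\mL=\mZ+\tau\mZ$. The elliptic functions $\vth$, $\phi$, $E_1$, $\wp$ are defined in the Appendix.

\subsection{Brief review}

\noindent{\bf Associative Yang-Baxter equation.} Let $V=\mC^M$. The Baxter-Belavin $R$-matrix is
\begin{equation}\label{R}
R^\hbar_{12}(x)=\frac1M\sum_{\alpha\in\mZ_M\times\mZ_M}e\Big(\frac{\alpha_2x}{M}\Big)\,
\phi\Big(x,\frac{\hbar+\alpha_1+\alpha_2\tau}{M}\Big)\,T_\alpha\otimes T_\alpha^{-1},
\qquad T_\alpha=Q^{\alpha_1}\Lambda^{\alpha_2},
\end{equation}
where $Q$ and $\Lambda$ are the clock and shift matrices. Put $x_{ij}=x_i-x_j$ and $R^a_{ij}=R^a_{ij}(x_{ij})$. Then \cite{Pol,LOZ,SZ16}
\begin{gather}
R^a_{12}R^b_{23}=R^b_{13}R^{a-b}_{12}+R^{b-a}_{23}R^a_{13},\label{aybe}\\
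R^a_{12}=-R^{-a}_{21},\qquad R^a_{12}R^a_{21}=\wp(a)-\wp(x_{12}).\label{unit}
\end{gather}
The quantum Yang-Baxter equation follows from these relations. Sechin and Zotov \cite{SZ16} treated (\ref{aybe}) as a matrix Fay identity and transferred it to a dynamical $R$-matrix whose equations contain shifts of spectral parameters. They transferred two consequences with it: a cubic relation with two Planck constants, and higher order identities by which certain sums of products of $R$-matrices are scalar. We follow this line of thought and apply it to a spectral problem.

\vskip3mm\noindent{\bf Matushko-Zotov chain.} Set
\[
\bar R_{ij}=\frac{R^\hbar_{ij}}{\phi(\hbar,x_{ij})},\qquad f(x)=\frac{\vth(x+\hbar)}{\vth(x)},\qquad
v_I=\prod_{i\in I,\ j\notin I}f(x_{ji}),\qquad \p_I=\sum_{i\in I}\frac{\p}{\p x_i},
\]
where $I=\{i_1<\dots<i_r\}\subset\{1,\dots,N\}$. Let $\Pi_I=\Pi^{(r)}\cdots\Pi^{(1)}$, where $\Pi^{(m)}$ is the product of $\bar R_{i_mj}$ over $j<i_m$, $j\notin I$, with $j$ increasing from left to right. For example, $\Pi_{\{i\}}=\bar R_{i1}\cdots\bar R_{i,i-1}$. Up to normalization, the spin Ruijsenaars operators of \cite{MZ1} are
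\begin{equation}\label{D}
D_r=\sum_{|I|=r}v_I\,\Pi_I^{-1}\,p_I\,\Pi_I,\qquad p_I=\exp(\ve\p_I).
\end{equation}
For $M=1$ they are the commuting Ruijsenaars operators $\hat h_r=\sum v_Ip_I$ \cite{Ruij}. The corresponding classical Hamiltonians are
\begin{equation}\label{h}
h_r(x,P)=\sum_{|I|=r}v_I\prod_{i\in I}P_i,\qquad \{P_i,x_j\}=\delta_{ij}P_i .
\end{equation}
The point $x_j=x_j^\circ=j/N$, $P_j=1$ is an equilibrium of all the flows, up to a common drift of the particles. We write $h_r^\circ$ for the value of $h_r$ there. Freezing (\ref{D}) at this point gives commuting Hamiltonians on $V^{\otimes N}$ \cite{MZ2}:
\begin{equation}\label{H}
H_r=\sum_{|I|=r}v_I\,\Pi_I^{-1}\,(\p_I\Pi_I)\Big|_{x=x^\circ},\qquad r=1,\dots,N-1 .
\end{equation}

\vskip3mm\noindent{\bf Sechin-Zotov chain.} Expand $R^\hbar(x)=\hbar^{-1}+r(x)+O(\hbar)$. The leading term of $H_1$ as $\hbar\to0$ is, up to an additive constant, $\hbar$ times the Hamiltonian of \cite{SZ18}:
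\begin{equation}\label{HSZ}
H^{\rm SZ}=\sum_{i<j}r'_{ij}\Big(\frac{i-j}{N}\Big).
\end{equation}
For $M=2$ this is a chain of XYZ type with interaction between all pairs of sites.

\vskip3mm\noindent{\bf The spectral problem.} The Haldane-Shastry chain \cite{HS} and its $q$-deformation \cite{Ug,LPS} have explicit spectra. The isotropic elliptic chain of Inozemtsev is solved by a Bethe ansatz \cite{Ino}. For (\ref{H}) and (\ref{HSZ}) commuting charges have been constructed \cite{MZ2,CM}, but there is no conserved magnon number on which to base such an ansatz. Klabbers and Lamers \cite{KL} identified two solvable limits of the $M=2$ chain (\ref{HSZ}). The trigonometric limit is the antiperiodic Haldane-Shastry chain of Fukui and Kawakami \cite{FK}, and the short-range limit is an antiperiodic XX chain. As far as we know, the spectrum at finite $\tau$ has remained unknown, even for $M=2$.

\subsection{Summary}\label{summ}

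Our main result expresses the spectrum of the chain through the classical spinless system.

\begin{theor}\label{th1}
Let $N\ge2$, $M\geq 1$, $\im\tau>0$ and $N\hbar\notin\mL$. Let $H=\sum_r\gamma_rH_r$ with arbitrary $\gamma_r\in\mC$. Linearize the Hamiltonian flow of $\sum_r\gamma_rh_r$ at $(x^\circ,1)$, and let $\pm\om_1,\dots,\pm\om_{N-1}$ be its eigenvalues on the subspace $\sum\delta x_j=\sum\delta P_j=0$. Then the eigenvalues of $H$, counted with algebraic multiplicity, are
\begin{equation}\label{main}
\frac{{\rm tr}\,H}{M^N}+\frac1M\sum_{k=1}^{N-1}\Big(n_k-\frac{M-1}{2}\Big)\om_k,\qquad n_k\in\{0,1,\dots,M-1\},
\end{equation}
where each $(n_1,\dots,n_{N-1})$ is taken $M$ times.
\end{theor}
The list (\ref{main}) does not depend on the order or on the signs of the $\om_k$.

The numbers $n_k$ are eigenvalues of explicit operators. Let $\theta(z)=\vth(z|N\tau)$, $\zeta=\theta'/\theta$, $t=e(\hbar)$, and for $a\in\mZ_N$ put
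\begin{equation}\label{ell}
\ell_a(z)=t^a\,\frac{\theta(z+a\tau+N\hbar)}{\theta(z+a\tau)},\qquad
\Omega_{r,a}(z)=(-1)^r\,\frac{\vth(z+r\hbar)}{\vth(z)}\,\frac{\ell_a^{\,N-r-1}}{\prod_{b\ne a}(\ell_a-\ell_b)} .
\end{equation}

\begin{theor}\label{th2}
Let $\hbar\ne0$ be small, and let $\im\tau$ be large (depending on $\hbar$). For $1\le k\le N-1$ let $z_k$ be the root of $\ell_0(z)=\ell_k(z)$ such that $e(z_k)\to(1-t^k)/(t^N-t^k)$ as $\im\tau\to\infty$. Put $c_{kr}=\res_{z=z_k}\Omega_{r,0}(z)$. Then the matrix $(c_{kr})$ is invertible, and the commuting operators
\begin{equation}\label{Nk}
\sN_k=\frac{M-1}{2}+M\sum_{r=1}^{N-1}c_{kr}\Big(H_r-\frac{{\rm tr}\,H_r}{M^N}\Big)
\end{equation}
are diagonalizable. Their joint spectrum is $\{0,\dots,M-1\}^{N-1}$, and each joint eigenspace has dimension $M$. For $H=H_1$ the frequencies in (\ref{main}) are
\begin{equation}\label{om1}
\om_k=h_1^\circ\Big(\zeta(z_k)-\zeta(z_k+k\tau)-\frac{2\pi\imath k}{N}\Big).
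\end{equation}
\end{theor}
By analytic continuation of the $z_k$, this extends to generic $(\hbar,\tau)$. The projector onto a joint eigenspace is then a product of Lagrange interpolation polynomials in the $\sN_k$.

\begin{corol}\label{cor}
For all $N$, $M$ and $\tau$ the spectrum of $H^{\rm SZ}$ is given by (\ref{main}) with
\begin{equation}\label{omSZ}
\om_k^2=\sum_{j=1}^{N-1}\wp''\Big(\frac jN\Big)\Big(1-\cos\frac{2\pi jk}{N}\Big),\qquad
\frac{{\rm tr}\,H^{\rm SZ}}{M^N}=\frac1M\sum_{i<j}E_1'\Big(\frac{i-j}{N}\Big).
\end{equation}
\end{corol}
For imaginary $\tau$ the function $\wp''$ is positive on $(0,1)$, so we can take $\om_k>0$. The spectrum of $H^{\rm SZ}$ is then real, the lowest level is $M$-fold, and the gap is $\min_k\om_k/M$. The partition function is
\[
{\rm tr}\,\exp(-\beta H^{\rm SZ})=M\exp\Big(-\beta\,\frac{{\rm tr}\,H^{\rm SZ}}{M^N}\Big)\prod_{k=1}^{N-1}\frac{\sinh(\beta\om_k/2)}{\sinh(\beta\om_k/2M)} .
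\]

The proof has four steps. In Section \ref{s2} the Planck constant in (\ref{aybe}) is made a dynamical variable, which produces scalar $R$-matrix identities of higher order. In Section \ref{s3} these give a Lax operator with the scalar spectral curve. In Section \ref{s4} we show that $\exp(2\pi\imath\sN_k)$ is a scalar. In Section \ref{s5} the resulting integers are computed in the trigonometric limit.

Several ingredients are borrowed. The operators of Section \ref{s2} are matrix versions of those of Shibukawa and Ueno \cite{SU}, Cherednik \cite{Ch}, and Komori and Hikami \cite{KH}. Yang-Baxter elements in algebras with three-term relations were studied by Kirillov \cite{Kir}. Substituting such operators into the dual Hamiltonians and applying Liouville's theorem is due to Etingof, Felder, Ma and Veselov \cite{EFMV}. Chalykh \cite{Cha} obtained Lax pairs in this way. The non-relativistic $R$-matrix valued Lax pairs are in \cite{LOZ,CM}. Proving integrality by periodicity and then reading off the integers in a limit recalls Baxter's treatment of corner transfer matrices \cite{Bax}. The argument of Section \ref{s5} adapts the usual triangularity of Macdonald operators, cf. \cite{Ug,LPS}. The new step is the quantization condition at the nodes in Section \ref{s4}.

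Until the end of Section \ref{s5} we assume that $\hbar\neq0$ is small and $\im\tau$ is large.

\section{Dynamical $R$-operators and higher identities}\label{s2}

Operators act on $V^{\otimes N}$-valued meromorphic functions of $x$. A permutation $w$ acts by the operator $s_w$, which permutes the coordinates and the tensor factors together. We write $s_{ij}$ for transpositions, $s_i=s_{i,i+1}$ and $[r]=\{1,\dots,r\}$. The operators
\[
\sigma_i=\bar R_{i,i+1}\,s_i
\]
generate another action $w\mapsto\sigma_w$ of the symmetric group. We call a function {\em symmetric} if it is invariant under all $\sigma_w$. Let $w_I$ map $[r]$ to $I$, preserving the order on $[r]$ and on its complement. Then $\sigma_{w_I}=\Pi_I^{-1}s_{w_I}$, and therefore
\begin{equation}\label{Dsym}
D_r=\sum_{|I|=r}\sigma_{w_I}\,v_{[r]}\,p_{[r]}\,\sigma_{w_I}^{-1}.
\end{equation}

Introduce dynamical parameters $u_1,\dots,u_N$, with $u_{ij}=u_i-u_j$, and set
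\begin{equation}\label{cR}
\cR_{ij}=f(x_{ji})+\frac{\vth(\hbar)}{\vth'(0)}\,R^{u_{ij}}_{ij}\,s_{ij},\qquad \bar\cR_{ij}=\frac{\cR_{ij}}{f(u_{ij})} .
\end{equation}

\begin{lemma}\label{ybe}
$\bar\cR_{ij}\bar\cR_{ji}=1$ and $\bar\cR_{ij}\bar\cR_{ik}\bar\cR_{jk}=\bar\cR_{jk}\bar\cR_{ik}\bar\cR_{ij}$ for distinct $i,j,k$.
\end{lemma}
This is where (\ref{aybe}) enters. The proof is in the Appendix. Directly from (\ref{cR}) and (\ref{unit}),
\begin{equation}\label{deg}
\cR_{j,j+1}=(1+\sigma_j)f(x_{j+1,j}),\qquad \cR_{j+1,j}=f(x_{j,j+1})(1-\sigma_j)\qquad\hbox{if}\quad u_{j,j+1}=\hbar .
\end{equation}

The operator $\bar\cR_{ij}$ commutes with $p_ip_j$ and with $p_k$ for $k\ne i,j$. Thus the standard construction of quantum Knizhnik-Zamolodchikov operators applies. The operators
\[
Y_i=\bar\cR_{i,i+1}\cdots\bar\cR_{iN}\;p_i\;\bar\cR_{i1}\cdots\bar\cR_{i,i-1}
\]
commute. Let $S_i$ be $\bar\cR_{i,i+1}s_i$ composed with the exchange $u_i\leftrightarrow u_{i+1}$. Conjugation by $S_i$ interchanges $Y_i$ and $Y_{i+1}$ and fixes the other $Y_j$. In the product $Y_I=\prod_{i\in I}Y_i$ the factors with both indices in $I$ cancel. Hence
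\begin{equation}\label{A}
A_r(u):=\sum_{|I|=r}\ \prod_{i\in I,\ j\notin I}f(u_{ij})\;Y_I
=\sum_{|I|=r}\Big(\prod_{i<j}\cR_{ij}\Big)\,p_I\,\Big(\prod_{i>j}\cR_{ij}\Big),
\end{equation}
where both ordered products on the right run over $i\in I$, $j\notin I$, and the second is ordered as in $\Pi_I$. We use two facts about the ordering.
\begin{itemize}
\item[(a)] If $j\notin I$ and $j+1\in I$, the $I$-th term can be written with $\cR_{j+1,j}$ as its rightmost factor.
\item[(b)] The term with $I=[r]$ is $(\cR_{r,r+1}\cdots\cR_{rN})\cdots(\cR_{1,r+1}\cdots\cR_{1N})\,p_{[r]}$.
\end{itemize}
The $A_r$ commute with each other and with all $Y_i$ and $S_i$.

Put $G_j=\Lambda_j\,e(x_j/M)$. By (\ref{qp}), the shifts $u_j\to u_j+1$ and $u_j\to u_j+\tau$ replace every $\cR_{kl}$ by $Q_j^{-1}\cR_{kl}Q_j$ and by $G_j^{-1}\cR_{kl}G_j$ respectively. Also $G_j^{-1}p_jG_j=e(\ve/M)p_j$. Splitting (\ref{A}) according to whether $j\in I$, we get
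\begin{equation}\label{Aqp}
A_r\big|_{u_j\to u_j+1}=Q_j^{-1}A_rQ_j,\qquad
A_r\big|_{u_j\to u_j+\tau}=G_j^{-1}\big(A_r^{\,j\notin I}+e(-\ve/M)\,A_r^{\,j\in I}\big)G_j .
\end{equation}
The factor $1/M$ in this shift is the origin of the factor $1/M$ in (\ref{main}).

To take the {\em classical limit} of an operator, write it as a sum of terms $a(x,\ve)\,p_I\,s_w$, set $\ve=0$, and replace the $p_i$ by variables $P_i$ which commute with $x$.

\begin{prop}\label{p1}
{\rm(i)} $A_r(u)$ is holomorphic in $u$ away from the hyperplanes $u_{ij}\in\mL\setminus\mZ$.

{\rm(ii)} If $u_{j,j+1}=\hbar$ for all $j$, then $A_r=D_r$ on symmetric functions.

{\rm(iii)} For every $u$ the classical limit of $A_r(u)$ is the scalar $h_r(x,P)$.
\end{prop}

\pf{Proof}
(i) By (\ref{A}) the only possible poles are simple poles at $u_{ij}\in\mL$. Let $J_i=\bar\cR_{i,i+1}s_i$, and let $u'$ be $u$ with $u_i$ and $u_{i+1}$ exchanged. Commutativity with $S_i$ reads
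\begin{equation}\label{inter}
A_r(u)\,J_i(u)=J_i(u)\,A_r(u').
\end{equation}
Since $R^a=a^{-1}+O(1)$, we have $J_i=1$ at $u_i=u_{i+1}$. So the residue of $A_r$ on this hyperplane equals its own negative, and vanishes. The $J_i$ are regular and invertible at a generic point of any hyperplane $u_k=u_l$. Therefore (\ref{inter}) removes all the poles $u_{kl}=0$, and (\ref{Aqp}) removes their integer translates.

(ii) By (\ref{deg}) and (\ref{inter}), $A_r$ preserves $\sigma_j$-invariant functions when $u_{j,j+1}=\hbar$. By (a) and (\ref{deg}), only the term (b) acts nontrivially on a symmetric function. Expand the product of $\cR$'s in (b) in permutations. If no transposition is chosen, we get $v_{[r]}$. Otherwise, let $i$ be the largest index whose bracket contributes a transposition. The resulting permutation sends $i$ outside $[r]$.

On a symmetric function each $s_w$ acts as multiplication by a matrix. So on such functions $A_r$ coincides with an operator $O=\sum_I C_I(x)p_I$ with $C_{[r]}=v_{[r]}$. Each $\sigma_wO\sigma_w^{-1}$ is again free of permutations and agrees with $O$ on symmetric functions. For generic $x$, a symmetric function can take arbitrary values at the points obtained from $x$ by the shifts $p_I$. Hence $\sigma_wO\sigma_w^{-1}=O$, and $O=D_r$ by (\ref{Dsym}).

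(iii) Take a generic point $(x,P)$ with real $x$. The classical limit of $A_r(u)$ acts on $V^{\otimes N}$-valued functions on the permutation orbit of this point. By (i) and (\ref{Aqp}) it is entire in $u$, and lattice shifts conjugate it by the unitary operators $Q_j$, $G_j$. Thus it is bounded, hence independent of $u$, and it commutes with all $Q_j$ and $G_j$. The operators $G_j^M=e(x_j)$ separate the points of the orbit, and the $Q_j$, $\Lambda_j$ generate ${\rm End}\,V^{\otimes N}$. So the classical limit is multiplication by a scalar function. By (ii) this function is $h_r$.
\epf

Statement (iii) is a relativistic counterpart of the higher order identities in \cite{SZ16}.

\section{Lax operator at the equilibrium}\label{s3}

Let $\cH$ be the space of $V^{\otimes N}$-valued functions on the permutation orbit of $x^\circ$. Classical limits of our operators act on $\cH$, with $P_i=1$. Let $\cH'\subset\cH$ be the subspace invariant under $\sigma_2,\dots,\sigma_{N-1}$, and let $\cH^{\rm sym}\subset\cH'$ be the subspace invariant under all $\sigma_j$. Evaluation at $x^\circ$ identifies $\cH^{\rm sym}$ with $V^{\otimes N}$.

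From now on we put
\[
u_{12}=z+\hbar,\qquad u_{j,j+1}=\hbar\quad(j\ge2),\qquad \vth_r=\vth(z+r\hbar).
\]
By Proposition \ref{p1} we can write $A_r=\hat h_r+\ve\hat B_r$. Let $B_r(z)$ be the classical limit of $\hat B_r$. It is holomorphic in the strip
\[
\Sigma=\{\,|\im z|<\tfrac34\im\tau\,\}.
\]
Define the Lax operator $L(z)$ as the classical limit of
\[
\frac{\vth_N}{\vth_0}\,Y_1=\frac{\vth_1}{\vth_0}\,\cR_{12}\cdots\cR_{1N}\,p_1 .
\]
We also need the polynomials
\begin{equation}\label{chi}
\chi(\ell,z)=\sum_{j=0}^N(-1)^j\vth_j\,h_j^\circ\,\ell^{N-j},\qquad
K_r(\ell,z)=\frac1{\vth_r}\sum_{j<r}(-1)^{r-1-j}\vth_j\,h_j^\circ\,\ell^{\,r-j},
\end{equation}
and $q_r(\ell,z)=2\pi\imath\big(\frac rN h_r^\circ-K_r(\ell,z)\big)$. None of them depends on $M$.

\begin{prop}\label{p2}
The operators $L(z)$, $B_1(z),\dots,B_{N-1}(z)$ preserve $\cH'$ and commute. On $\cH'$ they have the following properties.

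{\rm(i)} $B_r(0)$ preserves $\cH^{\rm sym}$ and acts on it as $H_r$.

{\rm(ii)} $\chi(L(z),z)=0$.

{\rm(iii)} $L(z)$ has only simple poles, at $z\in\mL$. Its residue at $z=0$ is $h_1^\circ\vth(\hbar)/\vth'(0)$ times a projector onto $\cH^{\rm sym}$.

{\rm(iv)} The shift $z\to z+1$ conjugates $L$ and $B_r$ by $Q_1$, and
\begin{equation}\label{LBqp}
L(z+\tau)=t^{-1}G_1^{-1}L(z)G_1,\qquad
B_r(z+\tau)=G_1^{-1}\Big(B_r(z)+\frac1M\,q_r(L(z),z)\Big)G_1 .
\end{equation}
\end{prop}

\pf{Proof}
A cyclic permutation of $x^\circ$ is a common translation modulo $\mZ^N$. So at $(x^\circ,1)$ the derivatives $\p_{x_i}h_r$ are equal to each other, and so are the $P_i\p_{P_i}h_r$. By translation invariance and homogeneity,
\begin{equation}\label{eq}
\p_{x_i}h_r=0,\qquad P_i\p_{P_i}h_r=\tfrac rN\,h_r^\circ
\end{equation}
on the whole orbit. The operator $\hat h_r$ commutes with the $s_w$. Therefore $[\hat h_r,F]=\ve\{h_r,F\}+O(\ve^2)$ for any of our operators $F$, where the bracket is applied to the coefficients of the permutations. If $F$ is invariant under common translations, (\ref{eq}) shows that $\{h_r,F\}$ acts on $\cH$ as zero.

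Now $[A_r,Y_1]=0$ gives, at order $\ve$,
\begin{equation}\label{lax}
\{h_r,L\}=[L,B_r]
\end{equation}
at every phase space point. Hence $[L,B_r]=0$ on $\cH$. Likewise $[A_r,A_s]=0=[\hat h_r,\hat h_s]$ gives $[B_r,B_s]=0$ on $\cH$ at order $\ve^2$. For $j\geq2$ the relation (\ref{inter}) holds for $Y_1$ as well as for $A_r$. With (\ref{deg}) it gives
\[
(1-\sigma_j)\,Y_1\,(1+\sigma_j)=0=(1-\sigma_j)\,A_r\,(1+\sigma_j).
\]
Since $\{h_r,\sigma_j\}$ acts as zero, $L$ and $B_r$ preserve $\cH'$.

(i) At $z=0$ the last argument also applies to $j=1$. By (\ref{D}), the classical limit of $(D_r-\hat h_r)/\ve$ at $P=1$ is multiplication by $\sum v_I\Pi_I^{-1}(\p_I\Pi_I)$. Now use Proposition \ref{p1}(ii).

(ii) By (a) and (\ref{deg}), only two terms of (\ref{A}) act nontrivially on $\cH'$. Denote by $K_r$ the term with $I=[r]$, and by $K_r'$ the term with $I=\{2,\dots,r+1\}$. Here $K_0=K'_N=0$. By Proposition \ref{p1}(iii), $K_r+K'_r=h_r^\circ$ on $\cH'$. We have $Y_{[r]}=Y_1Y_{\{2,\dots,r\}}$, and the scalar prefactors in (\ref{A}) telescope:
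\[
\prod_{j>r}f(u_{1j})=\frac{\vth_N}{\vth_r},\qquad \prod_{i=2}^rf(u_{i1})=\frac{\vth_0}{\vth_{r-1}} .
\]
The remaining prefactors of $K_r$ and $K'_{r-1}$ coincide. Therefore
\[
\vth_rK_r=\vth_{r-1}\,L\,K'_{r-1}=\vth_{r-1}\,L\,(h_{r-1}^\circ-K_{r-1}).
\]
This recursion gives $K_r=K_r(L,z)$, as in (\ref{chi}). The equality $K_N=h_N^\circ$ is (ii).

(iii) We have $L=(\vth_1/\vth_0)K_1$ and $K_1=h_1^\circ-K_1'$ on $\cH'$. The operator $K_1'=\cR_{23}\cdots\cR_{2N}\,p_2\,\cR_{21}$ depends on $z$ only through $\cR_{21}$. Its poles are simple and are cancelled by the zeros of $\vth_1$. Now let $z=0$. By (\ref{deg}), $K_1'$ kills $\cH^{\rm sym}$. Also $K_1=\cR_{12}\cdots$ has $\sigma_1$-invariant image, so it maps $\cH'$ into $\cH^{\rm sym}$. Thus $K_1/h_1^\circ$ is a projector onto $\cH^{\rm sym}$. Note that $h_1^\circ=N\prod_{j=1}^{N-1}f(j/N)\ne0$.

(iv) Expand (\ref{Aqp}) with $j=1$ to first order in $\ve$. Use $A_r^{1\in I}=K_r(L,z)$ on $\cH'$ in the classical limit, together with
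\[
G_1^{-1}\hat h_rG_1=\hat h_r+\ve\,\frac{2\pi\imath}{M}\,P_1\p_{P_1}h_r+O(\ve^2)
\]
and (\ref{eq}). The statements about $L$ follow from the quasi-periodicity of $\cR_{1j}$ and of $\vth_1/\vth_0$.
\epf

\section{Nodes of the spectral curve and integrality}\label{s4}

\noindent{\bf The scalar case.} Let $M=1$. Then $\cH'$ is the space of functions of $x_1\in\frac1N\mZ/\mZ$, and $\cH^{\rm sym}$ consists of the constants. The operators $L$ and $B_r$ commute with the translation by $1/N$. So they are diagonal in the basis $e(ax_1)$, $a\in\mZ_N$. Denote their eigenvalues by $\ell_a(z)$ and $\beta_{r,a}(z)$. These are $1$-periodic, and (\ref{LBqp}) gives
\begin{equation}\label{sqp}
\ell_a(z+\tau)=t^{-1}\ell_{a+1}(z),\qquad \beta_{r,a}(z+\tau)=\beta_{r,a+1}(z)+q_r(\ell_{a+1}(z),z).
\end{equation}
By Proposition \ref{p2}(iii), $\ell_0$ has a single simple pole modulo $\mZ+N\tau\mZ$. Its residue is
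\[
h_1^\circ\,\frac{\vth(\hbar)}{\vth'(0)}=\frac{\theta(N\hbar)}{\theta'(0)},
\]
because $\prod_{j=0}^{N-1}\vth(x+j/N)$ is a constant multiple of $\theta(Nx)$. Together with (\ref{sqp}) this shows that $\ell_a$ is the function (\ref{ell}). The $\ell_a$ are distinct for generic $z$, so
\begin{equation}\label{fact}
\chi(\ell,z)=\vth_0\prod_{a\in\mZ_N}(\ell-\ell_a(z)).
\end{equation}

As $\im\tau\to\infty$ with $Z=e(z)$ fixed,
\begin{equation}\label{elltrig}
\ell_0\to\frac{Zt^{N/2}-t^{-N/2}}{Z-1},\qquad \ell_a\to t^{a-N/2}\quad(1\le a\le N-1).
\end{equation}
This gives the roots $z_k$ of Theorem \ref{th2}. They are distinct and nonzero modulo $\mZ$, they satisfy $|\im z_k|<\frac14\im\tau$, and $\ell_0(z_k)\neq0$. The function $\ell_0-\ell_k$ has constant multipliers and two simple poles modulo $\mZ+N\tau\mZ$, so it has two zeros. By (\ref{sqp}) these are $z_k$ and $z_{N-k}+(N-k)\tau$. It follows that in $\Sigma$, modulo $\mZ$, the only coincidences among the $\ell_a$ are the simple crossings $\ell_0(z_k)=\ell_k(z_k)$. These are the nodes of the curve $\chi=0$. Put
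\[
\om_{r,k}=\beta_{r,k}(z_k)-\beta_{r,0}(z_k).
\]

\begin{lemma}\label{freq}
{\rm(i)} $\sum_kc_{kr}\,\om_{s,k}=\delta_{rs}$ for $1\le r,s\le N-1$.

{\rm(ii)} The vectors $\pm(\om_{1,k},\dots,\om_{N-1,k})$, $1\le k\le N-1$, are the joint eigenvalues of the linearized flows of $h_1,\dots,h_{N-1}$ on the subspace $\sum\delta x_j=\sum\delta P_j=0$.

{\rm(iii)} $\om_{1,k}$ is given by (\ref{om1}).
\end{lemma}

\pf{Proof}
(i) For $1\le r\le N-1$ the functions $\Omega_{r,a}$ are regular at $z=0$, and $\Omega_{r,a}(z+\tau)=\Omega_{r,a+1}(z)$. Their only poles in $\Sigma$ are those of $\Omega_{r,0}$ and $\Omega_{r,k}$ at $z_k$, with residues $c_{kr}$ and $-c_{kr}$. Integrate $\sum_a\beta_{s,a}\Omega_{r,a}$ around a period parallelogram with horizontal sides on $\im z=\pm\frac12\im\tau$. By (\ref{sqp}),
\[
2\pi\imath\sum_kc_{kr}\,\om_{s,k}=\int\sum_aq_s(\ell_a,z)\,\Omega_{r,a}(z)\,dz ,
\]
where the integral is along the lower side, which has length $1$. We claim that the integrand equals $2\pi\imath\,\delta_{rs}$.

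We have $\Omega_{r,a}=(-1)^r\vth_r\ell_a^{N-r-1}/\p_\ell\chi(\ell_a)$. For a polynomial $g$ of degree at most $N-1$, the sum $\sum_ag(\ell_a)/\p_\ell\chi(\ell_a)$ is the coefficient of $\ell^{N-1}$ in $g/\vth_0$. In particular $\sum_a\Omega_{r,a}=0$. Split $\chi=\chi_{<s}+\chi_{\ge s}$ according to the index $j$ in (\ref{chi}). Then
\[
\sum_aK_s(\ell_a,z)\,\Omega_{r,a}=(-1)^{r+s-1}\frac{\vth_r}{\vth_s}\sum_a\frac{\ell_a^{\,s-r-1}\chi_{<s}(\ell_a)}{\p_\ell\chi(\ell_a)} .
\]
For $s\le r$ the numerator is a polynomial of degree $N+s-r-1$, and the right side equals $-\delta_{rs}$. For $s>r$ replace $\chi_{<s}(\ell_a)$ by $-\chi_{\ge s}(\ell_a)$. The numerator then has degree at most $N-r-1$, and the sum vanishes. This proves the claim.

(ii) For $M=1$ we have $\sigma_j=s_j$, so (\ref{lax}) is an equation for $N\times N$ matrices at every point near the equilibrium. The common drift does not change $L$. Linearization gives
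\[
\frac{d}{dt_r}\,\delta L=[\delta L,B_r]+[L,\delta B_r].
\]
Take the matrix elements $(0,k)$ and $(k,0)$ at $z=z_k$. The second commutator drops out. So $\delta L_{0k}(z_k)$ and $\delta L_{k0}(z_k)$ are linear functionals which are eigenvectors of the linearized flows, with eigenvalues $\om_{r,k}$ and $-\om_{r,k}$.

In the basis of points $L(x,P)=L(x,1)\,{\rm diag}(P)$. Hence the two functionals do not vanish on the variations $\delta P_j=e(\mp jk/N)$. They vanish on constant variations of $x$ and of $P$. By (i), the $2(N-1)$ joint eigenvalues obtained are distinct. So they exhaust the spectrum on the given subspace.

(iii) Consider the functions
\[
\frac{\vth_0}{\vth_1}\,\ell_a(z)\,\big(E_1(z)+E_1(\hbar)\big)-h_1^\circ\Big(\zeta(z+a\tau)+\frac{2\pi\imath a}{N}\Big).
\]
Their poles at $z=-\hbar$ and at $z=0$ cancel, so they are holomorphic in $\Sigma$. They satisfy the same relations (\ref{sqp}) as $\beta_{1,a}$. The differences therefore form a single entire elliptic function with periods $1$ and $N\tau$, which is a constant. Subtracting the values for $a=k$ and $a=0$ at $z_k$ gives (\ref{om1}).
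\epf

\noindent{\bf The quantization condition.} We return to arbitrary $M$.

\begin{prop}\label{p3}
For every $k$ the operator $\exp\big(2\pi\imath M\sum_rc_{kr}H_r\big)$ is a scalar.
\end{prop}

\pf{Proof}
By Proposition \ref{p2}(ii) and (\ref{fact}), the operators
\[
\sP_a(z)=\prod_{b\ne a}\frac{L(z)-\ell_b(z)}{\ell_a(z)-\ell_b(z)}
\]
are the spectral projectors of $L(z)$ on $\cH'$. They satisfy $\sP_a(z+\tau)=G_1^{-1}\sP_{a+1}(z)G_1$.

They are regular at $z=0$. Indeed, by Proposition \ref{p2}(iii) the projector $\sP_0$ is regular there, and $\sP_0(0)=\res L/\res\ell_0$ has image $\cH^{\rm sym}$. Then $L(1-\sP_0)$ is regular. For $a\neq0$ the formula
\[
\sP_a=(1-\sP_0)\prod_{b\ne0,a}\frac{L-\ell_b}{\ell_a-\ell_b}
\]
shows that $\sP_a$ is regular too.

Fix $k$. Using the scalar eigenvalues $\beta_{r,a}$, define
\begin{equation}\label{U}
F_a(z)=e\Big(-\sum_rc_{kr}\beta_{r,a}(z)\Big),\qquad
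U(z)=\exp\Big(2\pi\imath M\sum_rc_{kr}B_r(z)\Big)\sum_aF_a(z)\,\sP_a(z).
\end{equation}
By Lemma \ref{freq}(i), $\sum_rc_{kr}\om_{r,l}=\delta_{kl}$ is an integer. Hence $F_0(z_l)=F_l(z_l)$ at every node. Near $z_l$ the operators $\sP_0+\sP_l$ and $(L-\ell_0)(\sP_0+\sP_l)$ are regular, and
\[
F_0\sP_0+F_l\sP_l=\Big(F_0+\frac{F_l-F_0}{\ell_l-\ell_0}\,(L-\ell_0)\Big)(\sP_0+\sP_l)
\]
is regular because the crossing is simple. Thus $U$ is holomorphic in $\Sigma$.

Under $z\to z+\tau$ the two factors of $U$ acquire the multipliers $e\big(\pm\sum_rc_{kr}q_r(L,z)\big)$, by (\ref{LBqp}) and (\ref{sqp}). These cancel, so
\[
U(z+1)=Q_1^{-1}U(z)Q_1,\qquad U(z+\tau)=G_1^{-1}U(z)G_1 .
\]
Therefore $U$ extends to a bounded entire function, and it is constant. It commutes with $Q_1$, with $G_1^M=e(x_1)$ and with $\Lambda_1$. By Proposition \ref{p2}(i), $U=U(0)$ preserves $\cH^{\rm sym}\cong V^{\otimes N}$. Its restriction there is
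\[
U_0=F_0(0)\exp\Big(2\pi\imath M\sum_rc_{kr}H_r\Big).
\]

It remains to show that $U_0$ is a scalar. The space $\cH'$ is the direct sum of $N$ blocks, labelled by the value $x_1=j/N$. The $j$-th block is identified with $V^{\otimes N}$ by evaluation at the point $(x_j^\circ,x_1^\circ,\dots,x^\circ_{j-1},x^\circ_{j+1},\dots,x_N^\circ)$. The operator $U$ preserves each block and commutes there with all matrices acting on the first tensor factor. The value of $\Psi\in\cH^{\rm sym}$ at this point is $\Pi_{\{j\}}\Psi(x^\circ)$, with the $j$-th tensor factor moved to the first place. So $U_0$ commutes with the algebras
\[
\Pi_{\{j\}}^{-1}\,{\rm End}(V)_j\,\Pi_{\{j\}},\qquad j=1,\dots,N .
\]
As $\hbar\to0$ we have $\Pi_{\{j\}}\to1$, uniformly for large $\im\tau$. Hence for small $\hbar$ these algebras generate ${\rm End}\,V^{\otimes N}$, and $U_0$ is a scalar.
\epf

\section{Trigonometric limit and the spectrum}\label{s5}

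Both $H_r$ and $c_{kr}$ have finite limits as $\im\tau\to\infty$. We now compute the spectrum in this limit.

\begin{prop}\label{p4}
In the limit $\im\tau\to\infty$, the joint eigenvalues of the operators $M\sum_rc_{kr}H_r$ are the points of $\{0,\dots,M-1\}^{N-1}$, each with multiplicity $M$.
\end{prop}

\pf{Proof}
{\em Step 1: polynomials.} Consider $V^{\otimes N}$-valued Laurent polynomials in the $e(x_j/M)$ which are multiplied by $Q_j^{-1}$ under $x_j\to x_j+1$. By (\ref{qp}), this quasi-periodicity is preserved by the $\sigma_w$. These polynomials have a basis $m_\mu$, $\mu\in\mZ^N$, where $m_\mu$ is $e(\mu\cdot x/M)$ times the standard basis vector with colours $-\mu_j$ mod $M$. We have $s_wm_\mu=m_{w\mu}$. Let $\cP$ be the subspace of symmetric polynomials. It is graded by $\sum\mu_j$.

Order the exponents lexicographically, and expand all coefficients in powers of $e(x_{j+1,j}/M)$. By (\ref{trig}), each $\bar R_{ij}$ is a constant invertible diagonal matrix plus terms which lower the exponent. Also
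\[
v_I=\prod_{i\in I}\xi_i+\hbox{lower terms},\qquad \xi_i=t^{\,i-(N+1)/2}.
\]

For a quasi-periodic polynomial $\Phi$ put
\[
{\rm Sym}\,\Phi=\sum_w\sigma_w\Big(\prod_{i<j}f(x_{ji})\,\Phi\Big).
\]
This belongs to $\cP$, for the following reason. In each term every factor $\bar R_{ij}$ is accompanied by $f(x_{ij})$, which cancels its pole. So only simple poles at $x_{ij}\in\mZ$ are possible. Since $\bar R(0)$ is the flip of the tensor factors, invariance under $\sigma_i$ makes the residue at $x_i=x_{i+1}$ equal to its own negative. Symmetry and quasi-periodicity then remove the other poles. The same argument shows that $\cP$ is preserved by
\[
\cD_r=\sum_{|I|=r}\sigma_{w_I}\,v_{[r]}\,\p_{[r]}\,\sigma_{w_I}^{-1}-\frac rN\,h_r^\circ\sum_j\p_{x_j}
=\sum_{|I|=r}v_I\big(\p_I+\Pi_I^{-1}(\p_I\Pi_I)\big)-\frac rN\,h_r^\circ\sum_j\p_{x_j}.
\]
By (\ref{eq}), $(\cD_r\Psi)(x^\circ)=H_r\Psi(x^\circ)$.

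{\em Step 2: triangularity.} Let $\mu$ be the highest exponent of a nonzero $\Psi\in\cP$. Since $\Psi=\bar R_{i,i+1}s_i\Psi$, it is also the highest exponent of $s_i\Psi$. Hence $\mu_i\ge\mu_{i+1}$ for all $i$, that is, $\mu$ is dominant.

Conversely, for dominant $\mu$ the polynomial $\Psi_\mu={\rm Sym}\,m_\mu$ has highest exponent $\mu$. Indeed, its coefficient of $m_\mu$ tends to the order of the stabilizer of $\mu$ as $\hbar\to0$. This coefficient depends only on the stabilizer and on $\mu$ mod $M$, so it is nonzero for all $\mu$ when $\hbar$ is small. In a given degree there are finitely many dominant exponents below $\mu$. So the $\Psi_\mu$ form a basis of $\cP$.

Let ${\sf e}_r$ be the elementary symmetric polynomials. In the limit $h_r^\circ={\sf e}_r(\xi)$. The terms $\Pi_I^{-1}(\p_I\Pi_I)$ strictly lower the exponent. Therefore $\cD_r$ is triangular, with diagonal entries
\begin{equation}\label{Etrig}
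\mathcal E_r(\mu)=\sum_j\delta_j\,\xi_j\frac{\p\,{\sf e}_r(\xi)}{\p\xi_j},\qquad
\delta_j=\frac{2\pi\imath}{M}\Big(\mu_j-\frac1N\sum_i\mu_i\Big).
\end{equation}

{\em Step 3: evaluation.} Call $\nu$ {\em restricted} if $0\le\nu_k-\nu_{k+1}<M$ for all $k<N$ and $0\le\nu_N<M$. There are $M^N$ restricted exponents. Multiply the $\Psi_\nu$ with restricted $\nu$ by monomials in ${\sf e}_1,\dots,{\sf e}_{N-1},{\sf e}_N^{\pm1}$ of the variables $e(x_j)$. Each dominant $\mu$ is the highest exponent of exactly one such product, so these products form another basis of $\cP$. At $x^\circ$ we have ${\sf e}_1=\dots={\sf e}_{N-1}=0$ and ${\sf e}_N=\pm1$.

Evaluation at $x^\circ$ maps $\cP$ onto $V^{\otimes N}$. To see this, apply ${\rm Sym}$ to a polynomial which has a prescribed value at $x^\circ$ and vanishes at the other points of the orbit. Hence the vectors $\Psi_\nu(x^\circ)$ with restricted $\nu$ form a basis of $V^{\otimes N}$. Order them by the lexicographic order of the vectors $(\nu_j-\frac1N\sum_i\nu_i)_j$. In this basis all $H_r$ are triangular, with diagonal entries $\mathcal E_r(\nu)$.

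{\em Step 4: the residues.} By (\ref{elltrig}), in the limit
\[
c_{kr}=\frac{(-1)^r(Zt^{r/2}-t^{-r/2})\,\ell^{\,N-r-1}}{(Z-1)\,\ell_0'(z_k)\,\Delta},\qquad
Z=e(z_k),\quad \ell=t^{k-N/2},\quad \Delta=\prod_{b\ne0,k}(\ell-\ell_b).
\]
At the node,
\[
Z(\ell-t^{N/2})=\ell-t^{-N/2},\qquad (Z-1)\,\ell_0'(z_k)=-2\pi\imath\,(\ell-t^{-N/2}).
\]
Apply $\sum_j\delta_j\xi_j\p_{\xi_j}$ to the identity
\[
\sum_{r=0}^N(-1)^r(Zt^{r/2}-t^{-r/2})\,\ell^{N-r}{\sf e}_r(\xi)=Z\prod_j(\ell-t^{1/2}\xi_j)-\prod_j(\ell-t^{-1/2}\xi_j).
\]
On the left the terms $r=0$ and $r=N$ drop out, since $\sum\delta_j=0$. On the right the first product has a vanishing factor at $j=k$, and the second at $j=k+1$. So the right side gives $-\ell\,\Delta\,(\ell-t^{-N/2})(\delta_k-\delta_{k+1})$. Therefore
\[
M\sum_rc_{kr}\,\mathcal E_r(\nu)=\frac{M}{2\pi\imath}\,(\delta_k-\delta_{k+1})=\nu_k-\nu_{k+1}.
\]
The remaining entry $\nu_N$ takes $M$ values.
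\epf

\pf{Proof of Theorem \ref{th2}}
The operators $M\sum_rc_{kr}H_r$ commute by Proposition \ref{p2}. By Proposition \ref{p3} they are diagonalizable, and any two of their joint eigenvalues differ by a vector in $\mZ^{N-1}$. The joint spectrum, with multiplicities, is continuous as $\im\tau\to\infty$. So for large $\im\tau$ it is a translate of the spectrum found in Proposition \ref{p4}. Subtracting the traces fixes the translation and gives the statement about (\ref{Nk}). The remaining statements are in Lemma \ref{freq}.
\epf

\pf{Proof of Theorem \ref{th1}}
By Lemma \ref{freq}(i),
\[
H_r=\frac{{\rm tr}\,H_r}{M^N}+\frac1M\sum_k\om_{r,k}\Big(\sN_k-\frac{M-1}{2}\Big).
\]
Together with Theorem \ref{th2} and Lemma \ref{freq}(ii), this proves (\ref{main}) on an open set of parameters $(\hbar,\tau)$.

The monic polynomial with roots (\ref{main}) is invariant under permutations and sign changes of the $\om_k$. So its coefficients are polynomials in ${\rm tr}\,H$ and in the entries of the linearized flow. They are therefore holomorphic on the connected set $\{\im\tau>0,\ N\hbar\notin\mL\}$. The same is true for the characteristic polynomial of $H$. Hence the two polynomials coincide on this whole set.
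\epf

\pf{Proof of Corollary \ref{cor}}
We have $\bar R(x)=1+\hbar\,(r(x)-E_1(x))+O(\hbar^2)$. So $H_1/\hbar$ tends to $H^{\rm SZ}$ plus a scalar. In the classical system substitute
\[
\log P_i=\hbar\Big(y_i-\sum_{j\ne i}E_1(x_{ji})\Big).
\]
Then $\{y_i,x_j\}=\delta_{ij}/\hbar$ and $\{y_i,y_j\}=0$. The equilibrium is at $y=0$, and
\[
h_1={\rm const}+\hbar\sum_iy_i+\hbar^2\Big(\frac12\sum_iy_i^2-\sum_{i<j}\wp(x_{ij})\Big)+O(\hbar^3).
\]
The linearized flow of $h_1/\hbar$ thus tends to
\[
\delta\ddot x_i=\sum_{j\ne i}\wp''(x_{ij}^\circ)\,(\delta x_i-\delta x_j).
\]
The modes $\delta x_j=e(jk/N)$ give the frequencies (\ref{omSZ}). Now let $\hbar\to0$ in Theorem \ref{th1}. Only the term $\alpha=0$ of (\ref{R}) contributes to the trace.
\epf

{\em Remark:} For $N=M=2$ the corollary can be checked by hand. Put $e_1=\wp(1/2)$, and let $e_2,e_3$ be the values of $\wp$ at the other half-periods. Up to a scalar term, $H^{\rm SZ}$ is $\frac12\sqrt{(e_1-e_2)(e_1-e_3)}$ times the tensor square of a Pauli matrix. This agrees with $\om_1^2=2\wp''(1/2)=4(e_1-e_2)(e_1-e_3)$ and the spacing $\om_1/2$.

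\section{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{Elliptic functions and the $R$-matrix}

We use the odd theta function $\vth(x)=\vth(x|\tau)$, with $\vth(x+1)=-\vth(x)$ and $\vth(x+\tau)=-e(-x-\tau/2)\vth(x)$. Further,
\[
\phi(a,x)=\frac{\vth'(0)\,\vth(a+x)}{\vth(a)\,\vth(x)},\qquad E_1=\frac{\vth'}{\vth},\qquad \wp=-E_1'+{\rm const},
\]
where $\wp$ is the Weierstrass function. They satisfy $\phi(a,x)\phi(a,-x)=\wp(a)-\wp(x)$.

The matrices in (\ref{R}) are $Q_{bc}=\delta_{bc}\,e(b/M)$ and $\Lambda_{bc}=\delta_{b+1,c}$, with indices modulo $M$. The $R$-matrix has simple poles at $a\in\mL$ and at $x\in\mL$. Its residue at $a=0$ is the identity, and its residue at $x=0$ is the flip. From (\ref{R}),
\begin{equation}\label{qp}
\begin{gathered}
R^{a+1}_{12}(x)=Q_1^{-1}R^a_{12}(x)\,Q_2,\qquad R^{a+\tau}_{12}(x)=e(-x/M)\,\Lambda_1^{-1}R^a_{12}(x)\,\Lambda_2,\\
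R^a_{12}(x+1)=Q_1^{-1}R^a_{12}(x)\,Q_1=Q_2\,R^a_{12}(x)\,Q_2^{-1}.
\end{gathered}
\end{equation}

For $b\ne c$ let $d_{bc}\in(0,1)$ be the fractional part of $(b-c)/M$. As $\im\tau\to\infty$, we have $\phi(\hbar,x)\to\pi\cot\pi\hbar+\pi\cot\pi x$, and in terms of matrix units
\begin{equation}\label{trig}
\begin{aligned}
\frac1\pi R^\hbar(x)\to{}&(\cot\pi\hbar+\cot\pi x)\sum_bE_{bb}\otimes E_{bb}\\
&+\sum_{b\ne c}\left(\frac{e\big(\hbar(\frac12-d_{bc})\big)}{\sin\pi\hbar}\,E_{bb}\otimes E_{cc}
+\frac{e\big(x(\frac12-d_{bc})\big)}{\sin\pi x}\,E_{bc}\otimes E_{cb}\right).
\end{aligned}
\end{equation}
The last term is a rational function of $e(x/M)$ which tends to zero as $\im x\to\pm\infty$.

\subsection{Direct proof of the Yang-Baxter equation for $\cR$}

Up to a constant factor, $\cR_{ij}$ equals $g_{ij}+X_{ij}$, where
\[
g_{ij}=\phi(\hbar,x_{ji}),\qquad X_{ij}=R^{u_{ij}}_{ij}\,s_{ij}.
\]
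Moving $g_{kl}$ through $X_{ij}$ applies the transposition $(ij)$ to the indices $k,l$. By (\ref{unit}),
\[
X_{ji}=-X_{ij},\qquad X_{ij}^2=\wp(u_{ij})-\wp(x_{ij}),\qquad g_{ij}g_{ji}=\wp(\hbar)-\wp(x_{ij}).
\]
Hence $(g_{ij}+X_{ij})(g_{ji}+X_{ji})=\wp(\hbar)-\wp(u_{ij})$, which is the first claim of Lemma \ref{ybe}.

Write (\ref{aybe}) for the triple $(2,1,3)$ with $a=u_{21}$ and $b=u_{23}$. Multiply it on the right by $s_{12}s_{23}=s_{13}s_{12}=s_{23}s_{13}$. This gives the first of the relations
\begin{equation}\label{three}
X_{12}X_{23}=X_{13}X_{12}+X_{23}X_{13},\qquad X_{23}X_{12}=X_{12}X_{13}+X_{13}X_{23}.
\end{equation}
The second follows by exchanging the indices $1$ and $3$. Now expand
\[
(g_{12}+X_{12})(g_{13}+X_{13})(g_{23}+X_{23})-(g_{23}+X_{23})(g_{13}+X_{13})(g_{12}+X_{12})
\]
by the degree in $X$. The terms of degree zero cancel. The terms of degree one give
\[
(g_{12}g_{21}-g_{23}g_{32})\,X_{13}=\big(\wp(x_{23})-\wp(x_{12})\big)X_{13}.
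\]
The terms of degree two give
\[
g_{12}\,(X_{12}X_{13}+X_{13}X_{23}-X_{23}X_{12})+g_{23}\,(X_{12}X_{23}-X_{23}X_{13}-X_{13}X_{12}),
\]
which vanishes by (\ref{three}). For the terms of degree three, (\ref{three}) gives
\[
X_{12}X_{13}X_{23}-X_{23}X_{13}X_{12}=X_{13}X_{12}^2-X_{12}^2X_{13}=\big(\wp(x_{12})-\wp(x_{23})\big)X_{13}.
\]
This is the form which the cubic identity of \cite{SZ16} takes here. It cancels the terms of degree one, and Lemma \ref{ybe} is proved.

\end{document}
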